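\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\pk}{\mathit{pk}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\cost}{\mathrm{cost}}

\title{Necessity of Bootstrapping and of Circular Security}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bootstrapping turns an encryption scheme that tolerates $L$ levels of noise into a fully homomorphic encryption (FHE) scheme in two ways. A chain of keys needs no extra assumption, but the public key grows linearly with the depth of the circuit. A single key that encrypts itself handles every depth, but needs an extra assumption, \emph{circular security}. Whether a bounded scheme can be made unbounded without such an assumption has been open since Gentry's construction of 2009.

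In this paper, we show that no generic construction does this. We give an ideal model containing a secure bootstrappable scheme that can evaluate all of its own algorithms, and random gates. In this model every secure scheme for depth $T$, with decryption cost independent of $T$, has size $\Omega(T/L)$. Hence leveled FHE exists and unbounded FHE does not. We also show that, even with circular security, no generic evaluation strategy uses asymptotically fewer bootstrappings than the optimum of the \emph{bootstrap problem} of Benhamouda, Lepoint, Mathieu, and Zhou.

\medskip\noindent
\textbf{Keywords.} fully homomorphic encryption, bootstrapping, circular security, black-box separation, random oracle, lower bounds
\end{abstract}

\section{Introduction}

Suppose that you hold sealed boxes inside which one can compute, and that each box wears out after $L$ steps. To continue, you put the worn box and its key inside a fresh box and open it there. A computation of $T$ steps then uses $T/L$ keys, unless you are willing to lock a key inside its own box. Could a cleverer use of the boxes do better? One might nest them, make new keys inside them, or move only a compressed form of the data. We prove that none of this helps.

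\subsection{Motivation}

In the known FHE schemes based on lattices, ciphertexts carry noise, and non-linear gates increase it. Gentry~\cite{Gen} showed how to reset the noise by running the decryption algorithm under encryption. This \emph{bootstrapping} needs an encryption of the secret key.

If each secret key is encrypted under the next key of a chain, ordinary semantic security suffices. The result is \emph{leveled} FHE, whose public key depends on the depth. It can be based on learning with errors (LWE)~\cite{BV,BGV,GSW}. If the secret key is encrypted under itself, the result is \emph{unbounded} FHE, but security no longer follows from semantic security. The only other route that we know of goes through indistinguishability obfuscation~\cite{CLTV,JLS}. Removing the circular assumption is a central open problem of the area; see~\cite{MV}.

Bootstrapping is also slow. Following~\cite{LP,PV}, Benhamouda, Lepoint, Mathieu, and Zhou~\cite{BLMZ} studied how to refresh as few wires of a given circuit as possible. They gave an $L$-approximation, and a matching hardness result under the Unique Games Conjecture. Their work takes two things as given: that one has to bootstrap, and that the things to bootstrap are wires of the circuit. We examine both:
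\begin{center}
\emph{Can any generic use of a bounded scheme beat Gentry's method,\\ either in the size of the keys or in the number of bootstrappings?}
\end{center}

\subsection{Problem Formulation}\label{sec:model}

Let $\lambda$ be the security parameter, and let $L\ge1$ be polynomial in $\lambda$. The model has independent uniformly random \emph{tables}
\[
F:\{0,1\}^\lambda\to\{0,1\}^\lambda,\qquad R:\{0,1\}^*\to\{0,1\}^{4\lambda},\qquad
H^{\rm red}_{a,n},\,H^{\rm blue}_{a,n}:\{0,1\}^a\to\{0,1\}^n\quad(a,n\ge1).
\]
Ciphertexts of the base scheme are called \emph{handles}. A \emph{registry} stores for each handle a \emph{key}, a \emph{level} in $\{0,\dots,L\}$, and a one-bit \emph{content}. Parties have access to the following \emph{operations}, each with fixed input and output lengths.
\begin{itemize}
\item $\op{Nand}$, and the \emph{hash operations} $\op{Red}_{a,n}$ and $\op{Blue}_{a,n}$, which return entries of $H^{\rm red}_{a,n}$ and $H^{\rm blue}_{a,n}$.
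\item $\op{Gen}(\sk)$ returns $F(\sk)$.
\item $\op{Enc}(\pk,b,r)$, with $\pk,r\in\{0,1\}^\lambda$, returns $R(\op{Enc},\pk,b,r)$ and registers it with key $\pk$, level $0$, and content $b$.
\item $\op{Dec}(\sk,c)$ returns the content of $c$ if $c$ is registered with key $F(\sk)$, and $0$ otherwise.
\item $\op{Eval}_g(\pk,c_1,\dots,c_a)$ exists for \emph{every} operation $g$, including these ones; $a$ is the input length of $g$. Let $\ell$ be $\cost(g)$ plus the largest level of the $c_i$. If some $c_i$ is not registered with key $\pk$, or if $\ell>L$, the call fails and returns zeros. Otherwise it calls $g$ on the contents of the $c_i$. For the $j$-th bit $b_j$ of the result, it returns $R(\op{Eval}_g,\pk,c_1,\dots,c_a,j)$ and registers it with key $\pk$, level $\ell$, and content $b_j$.
\end{itemize}
Here $\cost(\op{Red})=1$ and $\cost(\op{Eval}_g)=\cost(g)$, and all other costs are $0$.

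The \emph{query} of a call is its operation together with its input. A successful $\op{Eval}$ call has \emph{key} $\pk$, \emph{level} $\ell$, and one \emph{child}, the call to $g$. Calls made directly by a party are \emph{top-level}. Every other call has a sequence of \emph{ancestors}, which are successful $\op{Eval}$ calls of the same cost as itself. Counts of calls always include descendants. A $\op{Dec}$ call below an $\op{Eval}$ call is the bootstrapping of one bit.

\paragraph{Key cycles.}
Adversaries may have one more oracle, which makes key cycles insecure. The oracle $\op{Break}$ takes a list of queries and makes those calls. For a set $K$ of keys, let $V(K)$ be the set of resulting calls, descendants included, whose ancestors all have keys in $K$. These are the calls visible to someone who can decrypt under $K$. A string $\sk$ \emph{appears} in a call to $\op{Gen}(\sk)$ or $\op{Dec}(\sk,\cdot)$. Let
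\[
\Phi(K)=\{F(\sk):\sk\text{ appears in a call of }V(K)\},\qquad K_0=\{0,1\}^\lambda,\qquad K_{i+1}=\Phi(K_i).
\]
Since $\Phi$ is monotone, the sets $K_i$ decrease to a fixed point $K^*$, which is the largest set $K$ with $K\subseteq\Phi(K)$. The oracle returns all strings that appear in $V(K^*)$. It is not an operation: schemes and circuits do not use it.

\paragraph{Schemes.}
A \emph{circuit} has operations and constants as gates. Its \emph{depth} is the largest total cost of a path. A \emph{scheme} consists of four polynomial-time algorithms that may call all operations. Key generation outputs $\PK$ and a secret key. Encryption, which may use the secret key, maps a message $x$ to $\CT$. Evaluation is given $\PK$, $\CT$, and a circuit $C$. Decryption, given the secret key and the result, must output $C(x)$ with probability at least $1/2$. The first two algorithms form the \emph{setup}.

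A scheme is \emph{secure} if no adversary making polynomially many calls of polynomial length can tell,\footnote{Our attacks run in polynomial time. Our security proofs do not restrict the running time.} with non-negligible advantage, which of two chosen messages of equal length is encrypted in $\CT$, given $\PK$. We say whether or not the adversary has $\op{Break}$. Two parameters matter:
\begin{itemize}
\item $\sigma$, the total length of $\PK$ and $\CT$ for messages of $\lambda$ bits;
\item $h$, a bound on the number of hash calls made by decryption.
\end{itemize}
A \emph{scheme for depth $T$} handles all polynomial-size circuits of depth at most $T$. An \emph{unbounded} scheme handles all polynomial-size circuits, with $\sigma$ and $h$ bounded by one fixed polynomial.

\paragraph{The bootstrap problem.}
An instance of the problem of~\cite{BLMZ} is a DAG $G$ with white vertices of indegree $0$ and blue and red vertices of indegree $2$. A path is \emph{interesting} if it has red endpoints and exactly $L+1$ red vertices. By~\cite[Section~2.1]{BLMZ}, refreshing the vertices of a set $S$ keeps all noise levels at most $L$ if and only if $S$ contains a non-final vertex of every interesting path. Such a set is \emph{feasible}, and $\OPT$ is the least size of a feasible set.

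For a \emph{salt} $s\in\{0,1\}^\lambda$ and a width $n\ge\lambda$, we turn $G$ into a circuit $C_{G,s}$. Each white vertex $v$ has a $\lambda$-bit input as its \emph{label} $y_v$. Each other vertex $v$, with predecessors $u$ and $u'$, has the $n$-bit label $y_v=H(s,v,y_u,y_{u'})$, where $H$ is the table of the color of $v$. This hash query is the \emph{label query} of $v$. The outputs are the labels of the sinks.

\subsection{Results}

We first check that Gentry's two constructions work in the model.

\begin{theorem}[constructions]\label{thm:up}
\begin{enumerate}
\item[(a)] For every polynomial $T\ge1$ there is a scheme for depth $T$ that is secure with $\op{Break}$ and has $h=0$ and $\sigma=O(\lambda^2\lceil T/L\rceil)$.
\item[(b)] There is an unbounded scheme that is secure without $\op{Break}$ and has $h=0$. Given a feasible set $S$, it evaluates $C_{G,s}$ with $n=\lambda$ using $\lambda|S|$ calls to $\op{Dec}$.
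\end{enumerate}
\end{theorem}
Section~\ref{sec:up} proves Theorem~\ref{thm:up}. Our main result is that the linear growth in~(a) cannot be avoided.

\begin{theorem}[necessity of circular security]\label{thm:keys}
Let $T$ be polynomial. Every scheme for depth $T$ that is secure with $\op{Break}$ satisfies, for large $\lambda$,
\[
\sigma\ \ge\ \bigl(\lambda-O(\log\lambda)\bigr)\Bigl(\frac{T-h}{L}-3\Bigr).
\]
In particular, no unbounded scheme is secure with $\op{Break}$.
\end{theorem}
Section~\ref{sec:keys} proves Theorem~\ref{thm:keys}. The base scheme is semantically secure even with $\op{Break}$ (Lemma~\ref{lem:base}). So a construction whose security follows in a black-box way from semantic security is secure with $\op{Break}$, and it obeys the bound. This covers constructions that evaluate $\op{Gen}$, $\op{Enc}$, $\op{Dec}$, and $\op{Eval}$ under any number of layers of encryption. It also covers secret-key schemes, and schemes whose evaluated ciphertexts are long.

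\begin{theorem}[necessity of the bootstrappings]\label{thm:count}
Let $G$ have polynomial size and let $n=\lambda$. Consider a scheme, possibly designed for $G$, that is secure without $\op{Break}$ and evaluates every circuit $C_{G,s}$ using at most $B$ calls to $\op{Dec}$. Then, for large $\lambda$,
\[
B\ \ge\ \bigl(\lambda-O(\log\lambda)\bigr)\,(\OPT-2h-2).
\]
\end{theorem}
Section~\ref{sec:count} proves Theorem~\ref{thm:count}. When $\OPT$ is large compared with $h+1$, the best generic strategy therefore bootstraps $(1-o(1))\lambda\cdot\OPT$ bits. Recomputing values, encoding several wires together, and nesting encryptions gain nothing asymptotically.

\medskip
A first attempt at Theorem~\ref{thm:keys} is to draw an edge from one key to another when the first is used for decryption directly under the second, and to break the cycles of this graph. This fails. A scheme can keep its data under two layers and refresh the outer layer below a new inner key each time, deriving the inner keys from an encrypted seed. The graph then has no cycle. This is why $\op{Break}$ looks for a \emph{set} of keys that reveals itself, and why it inspects $\op{Gen}$ calls too.

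A second attempt is to allow $L$ steps for each key outside $K^*$. But an evaluation can create as many keys as it likes, so we must single out those that are paid for by $\PK$ and $\CT$.

Our approach is to \emph{replay} the evaluation in a different order: first $V(K^*)$, then the larger and larger sets $V(K_i)$. Each enlargement takes $L$ rounds of parallel hashing, so a hash chain of length $T$ needs about $T/L$ of them. Each enlargement but the last opens a public key that the replay has seen before meeting its secret key. This predicts $\lambda$ bits of $F$, and only $\PK$ and $\CT$ can pay for the prediction. For Theorem~\ref{thm:count} we use the same replay, with the bootstrapped bits as advice. The labels that it predicts then form a feasible set.

\subsection{Discussion of the Model}

\paragraph{What is not shown.}
These are theorems about an ideal model. They do not rule out unbounded FHE from LWE by an argument that uses the algebra of a particular scheme, and they do not conflict with the construction from obfuscation. Schemes use the base scheme at one security parameter. The upper and lower bounds on $\sigma$ differ by a factor $O(\lambda)$.

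\paragraph{Random gates.}
The constructed scheme must evaluate the hash gates that the base scheme evaluates, of any polynomial width. Something of this kind is needed for an unconditional result: if all Boolean circuits could be efficiently rewritten with polylogarithmic depth, a leveled scheme would already be unbounded. Theorem~\ref{thm:count} likewise concerns random gates, and does not exclude savings from identities between AND and XOR gates.

\paragraph{Noise levels.}
Red gates add one level and blue gates add none, as in~\cite{BLMZ}. Boolean gates, encryption, and decryption are free. This only helps the constructions.

\paragraph{State.}
The registry is a convenience. An experiment is \emph{regular} if distinct entries of $R$ that it reads have distinct values, and no string is passed as a handle before being registered and is registered later. In a regular experiment, repeating a query gives the same answer and the same descendants. Throughout, $q$ is a polynomial bound on the total length of all queries and answers.

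\begin{fact}\label{fact:reg}
An experiment is regular except with probability $O(q^22^{-\lambda})$. There is also a distribution on stateless oracles whose answers are within statistical distance $O(q^22^{-\lambda})$ of those of the model.
\end{fact}
The proof is in Appendix~\ref{app}.

\subsection{Other Related Work}

Oracle separations in cryptography go back to Impagliazzo and Rudich~\cite{IR}. Letting a primitive act on circuits with oracle gates, including its own, follows Asharov and Segev~\cite{AS} and Garg, Mahmoody, and Mohammed~\cite{GMM}.

The closest earlier results say that semantic security does not imply circular security. Black-box barriers were given by Rothblum~\cite{Rot} and by Hajiabadi and Kapron~\cite{HK}, and counterexamples from LWE in~\cite{GKW,WZ}. Our oracle $\op{Break}$ is in the spirit of the cycle testers of~\cite{BHW}. Those results show that publishing a key cycle can be unsafe. Theorem~\ref{thm:keys} shows that every generic construction of unbounded FHE contains such a cycle. We are not aware of an earlier separation between leveled and unbounded FHE.

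Charging predicted oracle values to advice is the compression method of Gennaro and Trevisan~\cite{GT}. Its use on graph labels comes from Dziembowski, Kazana, and Wichs~\cite{DKW}, Alwen and Serbinenko~\cite{AlSe}, and Pietrzak~\cite{Pie}. The last step in the proof of Theorem~\ref{thm:count} is their pebbling argument. What we add is the oracle and the replay of nested homomorphic evaluations.

\section{Constructions}\label{sec:up}

We describe the two schemes of Theorem~\ref{thm:up}, which are Gentry's, and then analyze them.

\subsection{Schemes}

Messages are encrypted bit by bit, with fresh uniform strings $r$. Suppose that encryptions of the bits of $\sk$ under $\pk'$ are public. To \emph{move} a handle $c$ from key $F(\sk)$ to key $\pk'$, encrypt the bits of $c$ under $\pk'$ and call $\op{Eval}_{\op{Dec}}$. The result has the content of $c$ and level $0$, and the move makes one $\op{Dec}$ call.

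For~(a), draw $N=\lceil T/L\rceil$ key pairs $(\sk_j,\pk_j)$. Publish the public keys and, for $j<N$, encryptions of $\sk_j$ under $\pk_{j+1}$. Encrypt the message under $\pk_1$. Evaluate a gate of depth $\delta$ under key number $j=\max(1,\lceil\delta/L\rceil)$, first moving its inputs along the chain as needed.

For~(b), draw one key pair and publish $\pk$ and encryptions of $\sk$ under $\pk$. Refresh a wire by moving it from $\pk$ to $\pk$. For a general circuit, refresh every wire. For $C_{G,s}$, refresh the labels of the vertices of $S$.

\subsection{Analysis}

\paragraph{Correctness and size.}
In~(a), a gate of depth $\delta$ under key $j$ has level at most $\delta-(j-1)L\le L$, by induction. In~(b), the levels are the noise levels of the bootstrap problem. Decryption only calls $\op{Dec}$. The bounds on $\sigma$ and on the number of $\op{Dec}$ calls are immediate.

\paragraph{Security.}
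Both parts rest on the following lemma.

\begin{lemma}\label{lem:base}
Let $\sk$ be uniform and $\pk=F(\sk)$. An adversary receives $\pk$ and the bitwise encryption of one of two chosen messages. Its advantage is $O(q^22^{-\lambda})$ if either \textup{(a)} it has $\op{Break}$, or \textup{(b)} it does not have $\op{Break}$ but also receives the bitwise encryption of $\sk$.
\end{lemma}

\begin{proof}
A call is \emph{hidden} if one of its ancestors has key $\pk$. Define a \emph{blind game} as follows. The key $\pk$ and the handles given to the adversary are uniform strings, and these handles are registered with key $\pk$, level $0$, and no content. A successful $\op{Eval}$ call with key $\pk$ returns and registers its handles, but makes no child call. A $\op{Dec}$ call on a handle with key $\pk$ returns $0$. The oracle $\op{Break}$ works on the calls that are actually made. This game does not depend on which message is encrypted.

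To obtain the true game, draw $\sk$ and the strings $r$ independently of the blind game. Then overwrite $F(\sk)$ with $\pk$, and the entries of $R$ used by the encryptions with the given handles. Consider three events.
\begin{enumerate}
\item Two of the strings $r$ coincide, or the blind game reads an overwritten entry or an entry of $F$ with value $\pk$.
\item One of the games is not regular, or the blind game passes as a handle the value of an entry of $R$ that is not overwritten and is read only in the true game.
\item In case~(a), a preimage of $\pk$ under $F$ appears in a call of the true game.
\end{enumerate}
Each has probability $O(q^22^{-\lambda})$. For the first, $\sk$ and the strings $r$ are independent of the blind game. For the second, given the blind game, the entries in question are uniform. For the third, $\op{Break}$ returns only strings that appear in calls, so the true game depends on $\sk$ only through $\pk$ until this event occurs.

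Suppose that none of the events occurs. By induction on time, each call that is not hidden has the same query and answer in both games: it finds the same handles registered, and it never decrypts under $\pk$. In case~(a), no set $\Phi(K)$ contains $\pk$. Hence every $K\subseteq\Phi(K)$ omits $\pk$, and $V(K)$ contains no hidden call. So $K^*$ and the answer of $\op{Break}$ are also the same in both games.
\end{proof}

Case~(b) of the lemma is the security claim of Theorem~\ref{thm:up}(b). For Theorem~\ref{thm:up}(a), replace the encryptions of $\sk_{N-1},\dots,\sk_1$, in this order, by encryptions of zeros, and then change the message. Each step alters only plaintexts under a key whose secret key is no longer used, so case~(a) applies. This proves Theorem~\ref{thm:up}.

\section{Lower Bounds}

Both lower bounds use the same experiment. Draw a uniform message $x$ and run the setup. Then draw a uniform salt $s$, evaluate $C_{G,s}$, and decrypt. Let $\mathcal C$ be the set of calls made by the evaluation, descendants included. The sets $K_i$ and $K^*$ refer to the list of its top-level queries.

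\subsection{Label Queries}

\begin{lemma}\label{lem:labels}
Except with negligible probability, the following hold.
\begin{enumerate}
\item[(i)] The setup makes no label query.
\item[(ii)] The label query of a vertex is made only after those of its non-white predecessors.
\item[(iii)] If the output is correct, every non-white vertex has its label query made.
\item[(iv)] If the scheme is secure without $\op{Break}$, no top-level call of $\mathcal C$ is a label query. If it is secure with $\op{Break}$, no call of $V(K^*)$ is a label query.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~(i) holds because $s$ is independent of the setup. Fix a non-white vertex $u$, and condition on $x$, $s$, and all hash entries other than those of the form $(s,u,\cdot,\cdot)$. This determines the label query of $u$. Until that query is made, $y_u$ is uniform and independent of everything seen. A union bound gives~(ii), and shows that the label of a non-white sink is not output without its query. Every vertex has a path to a sink, so (iii) follows from~(ii).

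For~(iv), an adversary chooses uniform messages $x_0,x_1$, receives an encryption of $x_e$, draws $s$, and runs the evaluation. If it has $\op{Break}$, it submits the top-level queries. As $K^*=\Phi(K^*)$, it obtains a secret key for every key of $K^*$. It then recovers all queries of $V(K^*)$ from the top down, by decrypting the arguments of each successful $\op{Eval}$ call with key in $K^*$ and making the child call itself. Finally it computes the labels for both messages. It outputs $i$ if it had seen a label query for $x_i$, and a random bit if it had seen none.

Before that last computation, $x_{1-e}$ is not used. The first label query for $x_{1-e}$ would have to contain either a white label of $x_{1-e}$ or a label whose query has not been made. This has negligible probability. So if the event excluded in~(iv) has probability $p$, the adversary is right with probability at least $(1+p)/2$, up to a negligible term. Hence $p$ is negligible.
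\end{proof}

\subsection{Replay}

Fix a regular outcome of the experiment. A \emph{cutoff} is a function $\beta$ from keys to $\{-1,0,\dots,L\}$. Let $U(\beta)$ be the set of calls of $\mathcal C$ such that every ancestor, with key $\pk$ say, has level at most $\beta(\pk)$. A \emph{schedule} is a sequence of cutoffs $\beta_0,\dots,\beta_r$ with
\[
\beta_{j-1}\le\beta_j\le\beta_{j-1}+1\quad(1\le j\le r),\qquad\beta_r\equiv L.
\]

The \emph{replay} is an algorithm that reads the tables and knows $x$, $s$, and the coins of the experiment. Given $\PK$, $\CT$, and some hints, it reproduces the calls of $\mathcal C$ in the order set by a schedule. For now, assume that it knows the cutoffs of the keys that it meets. It keeps its own registry, in which a content may be \emph{pending}. It treats a call in two steps.
\begin{itemize}
\item To \emph{prepare} a call is to compute its query. A top-level query comes from running the evaluation algorithm. The input of any other call consists of the contents of its parent's arguments. For an $\op{Eval}$ call, the replay also looks up the arguments, to find whether the call succeeds and at what level.
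\item To \emph{answer} a call is to compute its answer from the tables, registering any handles that it returns. The contents of the handles returned by an $\op{Eval}$ call stay pending until its child is answered, unless they are already known.
\end{itemize}
The replay may look up a handle $c$ under a key $\pk$, where $c$ has that key in the true experiment but is missing from the replay's registry. A \emph{handle hint} then supplies the level and content of $c$, and the replay registers it. In all other cases its own registry gives the right result, by regularity.

Calls to $\op{Dec}$ are answered in one of two modes. In the \emph{advised} mode, the answers are given as advice. In the \emph{computed} mode, the replay reads $F(\sk)$ and looks up the handle. We use this mode only if
\begin{equation}\label{eq:closed}
\beta_j(F(\sk))=L\quad\text{for every }j\text{ and every call }\op{Dec}(\sk,\cdot)\text{ in }U(\beta_j).
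\end{equation}

Stage $0$ prepares and answers all calls of $U(\beta_0)$. Stage $j\ge1$ treats the remaining calls of $U(\beta_j)$ in three steps.
\begin{enumerate}
\item Prepare all those of cost $1$, parents before children.
\item Answer the $\op{Red}$ calls among them.
\item Prepare and answer all that are left.
\end{enumerate}
In stage $0$ and in step~3, when a pending content is needed, the replay first treats the child call that supplies it. After the last stage, it runs the whole experiment again in the true order.

\begin{lemma}\label{lem:replay}
The replay can be carried out, and step~1 reads no table. At the end of stage $j$, every registered handle with key $\pk$ and level at most $\beta_j(\pk)$ has a known content.
\end{lemma}

\begin{proof}
We use induction on $j$. A call prepared in step~1 has a parent of cost $1$, with some key $\pk$ and with level at most $\beta_j(\pk)$. The arguments of the parent thus have level at most $\beta_j(\pk)-1\le\beta_{j-1}(\pk)$. Each was registered before this stage or by a hint, so its content is known. No table is needed.

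Now consider stage $0$ or step~3. The content of a handle $c$ with key $\pk$ is needed only if the level of $c$ is at most $\beta_j(\pk)$. This follows from the definition of $U(\beta_j)$ when a child is prepared, and from~\eqref{eq:closed} when a $\op{Dec}$ call is computed. If such a content is pending, $c$ was registered by an answered call $u\in U(\beta_j)$ with the key and level of $c$. So the child of $u$ is in $U(\beta_j)$.

Treating that child needs the contents of the arguments of $u$ and, for a computed $\op{Dec}$ call, the content of its own argument. By regularity, in the true experiment these handles were registered before $c$ was first registered. So the recursion terminates. All of $U(\beta_j)$ is answered by the end of the stage, including the child of every such $u$. This gives the last claim.
\end{proof}

\paragraph{Predictions.}
When a handle hint is used, the entry of $R$ with value $c$ has not been read, since the replay registers every handle whose entry it reads. The entry is read later, at the latest in the final run. The hint thus \emph{predicts} $4\lambda$ bits of a table.

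Call a non-white vertex $u$ \emph{early} if the replay prepares the label query of a successor of $u$ before it has read the entry $y_u$. When Lemma~\ref{lem:labels}(ii) holds, that entry is read later. For each early vertex we add a \emph{label hint}, which predicts $n$ bits. Section~\ref{sec:keys} adds \emph{key hints}, which predict $\lambda$ bits.

A hint is written with $w=O(\log\lambda)$ bits. It gives its type, the moment and position at which the predicted string occurs, its data (a level and a bit, or a small integer), and the number of the later read that returns the string. Different hints concern different entries.

\begin{lemma}\label{lem:predict}
Suppose that the replay is determined by $x$, $s$, the coins, the tables, a list of hints, and a further advice string $\alpha$ of polynomial length. Except with negligible probability, whenever all the hints make correct predictions, of lengths $m_1,\dots,m_k$,
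\[
\sum_{i=1}^k(m_i-w-1)\le|\alpha|+\lambda .
\]
\end{lemma}

\begin{proof}
Fix $x$, $s$, and the coins, which are independent of the tables. Fix also $\alpha$ and $k$ hints. Each prediction concerns the first read of an entry, made after the predicted string is fixed. So all are correct with probability at most $2^{-\sum_i m_i}$. If the inequality fails, this is less than $2^{-|\alpha|-\lambda-k(w+1)}$. There are at most $2^{|\alpha|+kw}$ choices for given $|\alpha|$ and $k$. Summing over $k\ge0$ gives $2^{1-\lambda}$ for each of the polynomially many lengths of $\alpha$.
\end{proof}

For large $\lambda$ every term of the sum is positive, so we may drop any of them. Decryption is correct with probability at least $1/2$. In each proof below we can therefore fix a regular outcome with correct output in which the conclusions of Lemmas~\ref{lem:labels} and~\ref{lem:predict} hold.

\subsection{Size of the Keys}\label{sec:keys}

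We prove Theorem~\ref{thm:keys}. Let $G$ be a path of one white vertex followed by $T$ red vertices, with every edge doubled. Let $n=\sigma+3\lambda$. The circuit $C_{G,s}$ has depth $T$ and polynomial size.

\paragraph{The schedule.}
Let $d$ be the least integer with $V(K_d)=V(K_{d+1})$. Then $d\le q$, $K_{d+1}=K^*$, and $V(K_d)=V(K^*)$. Let $\beta_0$ be $L$ on $K_d$ and $-1$ elsewhere. Then come \emph{phases} $i=d-1,\dots,0$, each with one stage for $b=0,\dots,L$. The cutoff of this stage is
\[
\beta(\pk)=\begin{cases}L&\text{if }\pk\in K_{i+1},\\ b&\text{if }\pk\in K_i\setminus K_{i+1},\\ -1&\text{otherwise.}\end{cases}
\]
This is a schedule, and $U(\beta_0)=V(K^*)$. During phase $i$ we have $U(\beta)\subseteq V(K_i)$, with equality at its last stage. So a string $\sk$ that appears during phase $i$ has $F(\sk)\in K_{i+1}$. One that appears in stage $0$ has $F(\sk)\in K_{d+1}\subseteq K_d$. Thus~\eqref{eq:closed} holds, and we use the computed mode.

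The replay starts with an empty registry, and does not run the setup until its final run. Its advice is $\alpha=(\PK,\CT,d)$, so $|\alpha|\le\sigma+w$.

\paragraph{Key hints.}
The cutoffs of a key $\pk$ are determined by its \emph{rank}, the largest $i\le d$ with $\pk\in K_i$. When the replay first prepares a successful $\op{Eval}$ call with key $\pk$, there are three cases.
\begin{itemize}
\item It has already read an entry of $F$ with value $\pk$. By the previous paragraph, the cutoff of $\pk$ is $L$ in this stage and all later ones.
\item It has not, and $\pk\in K_1$. A \emph{key hint} gives the rank. Some preimage of $\pk$ appears in $\mathcal C$, so its entry is read later, and the hint predicts $\lambda$ bits.
\item It has not, and $\pk\notin K_1$. No hint is given, and the replay concludes that the rank is $0$.
\end{itemize}
So the replay knows the cutoffs that it needs.

\begin{lemma}\label{lem:hints}
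There are at least $d-1$ key hints.
\end{lemma}

\begin{proof}
Let $1\le i<d$. Take a call of $V(K_i)\setminus V(K_{i+1})$ with the fewest ancestors. Its parent $u$ is in $V(K_{i+1})$ and has a key $\pk\in K_i\setminus K_{i+1}$. The replay prepares $u$ before phase $i$, while it has treated only calls of $V(K_{i+1})$. Since $\pk\notin\Phi(K_i)$, no preimage of $\pk$ appears in those calls. Since $\pk\in K_i\subseteq K_1$, this key gets a hint. Different values of $i$ give different keys.
\end{proof}

\begin{lemma}\label{lem:rounds}
We have $T-h\le dL$.
\end{lemma}

\begin{proof}
No vertex is early, since one label hint would contribute $n-w-1>|\alpha|+\lambda$ in Lemma~\ref{lem:predict}. By Lemma~\ref{lem:labels}(i)--(iii), the label queries of the first $T-h$ red vertices occur in $\mathcal C$. By Lemma~\ref{lem:labels}(iv), none occurs in $U(\beta_0)$. So the entry of each of these vertices is first read in step~2 of some stage, and its query is prepared in step~1 of that stage.

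Step~1 reads no table and no vertex is early. Hence these stages strictly increase along the path. In a stage with $b=0$, every new call has an ancestor of level $0$, so it has cost $0$ and is not a $\op{Red}$ call. There are $dL$ stages with $b\ge1$.
\end{proof}

Lemmas~\ref{lem:predict} and~\ref{lem:hints} give $(d-1)(\lambda-w-1)\le\sigma+w+\lambda$. For large $\lambda$ this implies $\sigma\ge(d-3)(\lambda-w-1)$. With Lemma~\ref{lem:rounds} we get the stated bound. For an unbounded scheme, the polynomial $T=h+L(\sigma+4)$ gives a contradiction. This proves Theorem~\ref{thm:keys}.

\subsection{Number of Bootstrappings}\label{sec:count}

We prove Theorem~\ref{thm:count}. Use the schedule $\beta_j\equiv j$ for $j=0,\dots,L$, which needs no key hints. The replay first runs the setup itself and keeps the resulting registry. It then works in the advised mode. The advice $\alpha$ lists the answers of the $\op{Dec}$ calls in the order in which they are needed, so $|\alpha|\le B$. Let $S$ be the set of early vertices. Lemma~\ref{lem:predict} gives
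\begin{equation}\label{eq:S}
|S|\,(\lambda-w-1)\le B+\lambda .
\end{equation}

Call a non-white vertex \emph{missing} if its label query does not occur in $\mathcal C$. By Lemma~\ref{lem:labels}(i) and~(iii), that query is made by decryption, so at most $h$ vertices are missing. By~(i) and~(ii), the successors of a missing vertex are missing. Let $S'$ be the set of direct predecessors of missing vertices. Then $|S'|\le2h$.

\begin{lemma}\label{lem:feasible}
The set $S\cup S'$ is feasible.
\end{lemma}

\begin{proof}
Let $v_1\dots v_k$ be an interesting path. If one of its vertices is missing, then $v_k$ is missing and $v_{k-1}\in S'$. Otherwise let $\tau(v_i)$ be the stage in which the entry $y_{v_i}$ is first read. Suppose that none of $v_1,\dots,v_{k-1}$ is early. Then $\tau$ is non-decreasing along the path.

The ancestors of a $\op{Red}$ call have level at least $1$, so the $\op{Red}$ calls of $U(\beta_0)$ are top-level. By Lemma~\ref{lem:labels}(iv) they are not label queries. So a red vertex $v_i$ has $\tau(v_i)\ge1$, and its label query is prepared in step~1 of that stage, before any entry is read in the stage. If $i>1$, then $v_{i-1}$ is not early, and so $\tau(v_{i-1})<\tau(v_i)$. The path has $L+1$ red vertices, which gives $\tau(v_k)\ge L+1$. But the last stage is $L$.
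\end{proof}

Hence $|S|\ge\OPT-2h$. For large $\lambda$, inequality~\eqref{eq:S} gives $B\ge(|S|-2)(\lambda-w-1)$. This proves Theorem~\ref{thm:count}.

\appendix
\section{Proof of Fact~\ref{fact:reg}}\label{app}

An entry of $R$ is read only when its value is registered. At its first read it is uniform, so it equals one of the at most $q$ strings registered or passed earlier with probability at most $q2^{-4\lambda}$. A union bound gives the first claim.

For the second, let $E$ be a uniformly random injection into $\{0,1\}^{4\lambda}$ from the tuples $(\pk,\ell,b,t,r)$, where $\ell\le L$ is a level, $b$ and $t$ are bits, and $\pk,r\in\{0,1\}^\lambda$. For large $\lambda$ there are at most $2^{3\lambda}$ tuples. Let $R'$ be a random function with values in $\{0,1\}^\lambda$. Let $\op{Enc}(\pk,b,r)$ return $E(\pk,0,b,0,r)$. Let the $j$-th output of a successful $\op{Eval}$ call be $E(\pk,\ell,b_j,1,R'(\text{query},j))$. A string counts as registered if it is in the image of $E$, and its key, level, and content are read from its preimage. These oracles have no state.

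Sample $E$ on demand, and couple its new values with those of $R$. The two systems give the same answers until the experiment becomes irregular, or two values of $R'$ collide, or a string not returned earlier is found in the image of $E$. The last event has probability $O(2^{-\lambda})$ for each string tested. The total is $O(q^22^{-\lambda})$. \qed

\end{document}
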